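# A Short Analysis of the Generalized Second Price Auction with Probabilistic Broad Match

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, He, Liu, Qin, Tao and Wang proposed the Generalized Second Price auction with probabilistic broad match (PBM-GSP). They bounded its Bayes-Nash price of anarchy by $\frac{e}{e-1}c(1+1/\beta)$, where $c$ measures homogeneity and $\beta$ measures expressiveness. Their proof rests on the semi-smoothness of GSP. We give a short, self-contained proof of the stronger bound $c(2+1/\beta)$ that uses neither smoothness nor randomized deviations. We compare the equilibrium with an assignment fixed before the values are drawn, and test each advertiser with one deterministic bid per keyword. The two lemmas behind the proof also give their general semi-smoothness theorem and their full-information bounds in a few lines each, and improve their revenue guarantee.

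## 1. Introduction

Search engines commonly sell ad slots through the Generalized Second Price (GSP) auction. There are too many queries to bid on individually, so each advertiser bids on at most $\kappa$ keywords, and a *broad-match* rule connects keywords to queries. Under the probabilistic rule of Chen et al. [2], each query is sent to one randomly chosen matching keyword, and GSP is run on the bids for that keyword.

The main theorem of [2] concerns systems that are $\beta$-KL-expressive and $c$-expected-homogeneous (see Section 4). It states that if GSP is $(\lambda,\mu)$-semi-smooth, then the Bayes-Nash price of anarchy (PoA) is at most $c(1+\beta\mu)/(\beta\lambda)$. The semi-smoothness theorem for GSP [1] then gives $\frac{e}{e-1}c(1+1/\beta)$. This analysis and its companion results draw on several separate arguments.

- The Bayesian bound combines a random choice of keywords with bids drawn from a specially designed density.
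- Each full-information bound divides the advertisers into three classes and sums exchange inequalities over pairs of keywords.
- The revenue bound passes through an auxiliary VCG mechanism and a further inequality on virtual values.

We show that one observation makes these tools unnecessary. Expected homogeneity allows the optimum to be replaced by the assignment that ranks advertisers by their *mean* values. This assignment is not random, so every advertiser knows her target slot. She can bid her value where the target is the top slot, and a fixed fraction of her value elsewhere. The bids that block her from a lower slot are paid for by the auction's revenue.

**Our Results.**

- (Section 4.1) The Bayes-Nash PoA is at most $c(2+1/\beta)$, which is strictly below $\frac{e}{e-1}c(1+1/\beta)$ for every $\beta\in(0,1]$. We also prove the single-slot bound and the general $(\lambda,\mu)$ statement of [2].
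- (Section 4.2) The pure PoA is at most $c(1+1/\beta)$, and at most $c/\beta$ with one slot. These are the bounds of [2], with proofs of one paragraph each.
- (Section 5) With Myerson reserve prices, revenue is at least $\frac{\beta}{\eta(ce)^2}$ times the optimal welfare. This improves the multi-slot guarantee of [2] by a factor of $2(1+\beta)$.

No proof below relies on an outside result.

## 2. Preliminaries

This section and the next recall the model of [2].

### 2.1 Broad-Match Auctions

A query $q$ is drawn from a distribution $P$. A bipartite graph joins the queries to a finite set of keywords, and $N(\cdot)$ denotes neighborhoods in this graph. There are $n$ advertisers and $n$ slots, with click probabilities $w_1\ge\dots\ge w_n\ge0$. The *single-slot* case is $w_k=0$ for all $k\ge2$.

Advertiser $i$ has value $v_i^q\ge0$ for a click on query $q$, and her type is $v_i=(v_i^q)_q$. She submits a bid $b_i^s\ge 0$ for each keyword $s$. At most $\kappa$ of her bids may be positive, and a zero bid means that she stays out of that auction.

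### 2.2 Solution Concepts

In the Bayesian setting, the type profile has a commonly known distribution, and types may be correlated. Expected values and expected optimal welfare are finite. A strategy maps an advertiser's type to a bid vector, possibly using private randomness. In a *Bayes-Nash equilibrium*, no advertiser can raise her expected utility, conditional on her type, by changing her bids.

In the full-information setting the type profile is fixed. A *pure Nash equilibrium* is an equilibrium of this setting with deterministic bids.

## 3. Probabilistic Broad-Match Mechanism

On query $q$, PBM-GSP draws a keyword $s$ from a distribution $\pi_q$ supported on $N(q)$. It ranks the positive bids on $s$, breaking ties by any rule, and charges each advertiser the next bid per click. Put

$$m_s=\int\pi_q(s)\,dP,\qquad v_i^s=\frac1{m_s}\int\pi_q(s)\,v_i^q\,dP,\qquad w_k^s=m_sw_k,$$

discarding keywords with $m_s=0$. The mechanism is then a family of GSP auctions, one for each keyword $s$, with values $v_i^s$ and slot weights $w_k^s$. Only the limit $\kappa$ links them. As in [2], all equilibria considered are *conservative*, meaning that $b_i^s\le v_i^s$.

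Let $B_k^s$ be the $k$-th highest bid on $s$, with $B_{n+1}^s=0$. Let $\sigma_s(k)$ be the occupant of slot $k$, where an empty slot has value $0$. The occupant $i$ of slot $k$ earns $u_i^s=w_k^s(v_i^s-B_{k+1}^s)$, and an advertiser's utility is the sum of her earnings over keywords. Welfare, revenue and total utility are

$$SW=\sum_{s,k}w_k^s\,v^s_{\sigma_s(k)},\qquad R=\sum_{s,k}w_k^s\,B_{k+1}^s,\qquad U=SW-R.$$

Since bids are conservative and $w_k^s\le w_{k-1}^s$, we have

$$\sum_{s,k}w_k^sB_k^s\le SW,\qquad\quad \sum_s\sum_{k\ge2}w_k^sB_k^s\le R.\tag{1}$$

A bid $t\le v_i^s$ never gives negative utility. If also $t>B_k^s$, then fewer than $k$ opponents bid $t$ or more, so the bid wins slot $k$ or better at a price of at most $t$. Thus

$$B_k^s<t\le v_i^s\quad\Longrightarrow\quad u_i^s(t,b_{-i}^s)\ge w_k^s\,(v_i^s-t).\tag{2}$$

## 4. Social Welfare Analysis

Write $x_{[k]}$ for the $k$-th largest entry of a vector $x$. The optimal welfare allocates each query separately and ignores the limit $\kappa$:

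$$OPT=\int\sum_k w_k\,v^q_{[k]}\,dP.$$

The Bayes-Nash PoA and the pure PoA are the suprema of $\mathbb E[OPT]/\mathbb E[SW]$ over the corresponding equilibria.

**Definition 4.1 (KL-expressiveness [2]).** Keyword $s$ is *positive* for advertiser $i$ if $v_i^q>0$ for some $q\in N(s)$. For $\beta\in(0,1]$, the system is *$\beta$-KL-expressive* if every advertiser always has at most $\kappa/\beta$ positive keywords.

### 4.1 Bayes-Nash Price of Anarchy

**Definition 4.2 (Expected homogeneity [2]).** For $c\ge1$, the system is *$c$-expected-homogeneous* if, for all $i$, $s$ and $q,q'\in N(s)$, we have $v_i^q\le c\,\mathbb E[v_i^{q'}]$ almost surely. With full information, this is called *$c$-homogeneity* [3].

The next definition is needed only for part (c) of the theorem.

**Definition 4.3 (Semi-smoothness [1]).** For $\lambda>0$ and $\mu\ge0$, GSP with weights $w$ is *$(\lambda,\mu)$-semi-smooth* if there are possibly randomized bids $h_i(x_i)$ such that, for all values $x$ and conservative bids $b$ in a single auction,

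$$\sum_i\mathbb E\,u_i(h_i(x_i),b_{-i})\ \ge\ \lambda\sum_kw_kx_{[k]}-\mu\sum_kw_kx_{\sigma(k)},$$

where $\sigma$ is the allocation under $b$.

**Theorem 4.4.** *In a $\beta$-KL-expressive, $c$-expected-homogeneous system, the Bayes-Nash PoA of PBM-GSP is at most*

*(a) $c(2+1/\beta)$, for any number of slots;*

*(b) $c(1+1/\beta)$, for a single slot;*

*(c) $c(1+\beta\mu)/(\beta\lambda)$, if GSP is $(\lambda,\mu)$-semi-smooth.*

The proof uses two lemmas, one for each hypothesis. Let $\bar v_i^s=\mathbb E[v_i^s]$. On each keyword, rank the advertisers by decreasing $\bar v_i^s$, breaking ties by index. The rank $k(i,s)$ of advertiser $i$ is her *target slot* on $s$. It does not depend on the realized types. The expected welfare of this assignment is

$$W=\sum_{i,s}w^s_{k(i,s)}\,\bar v_i^s .$$

**Lemma 4.5.** $\mathbb E[OPT]\le cW$.

*Proof.* Fix $s$ and $q\in N(s)$. The essential supremum of $v_i^q$ is at most $c\,\mathbb E[v_i^{q'}]$ for every $q'\in N(s)$. Averaging over $q'$ with weights $\pi_{q'}(s)\,dP/m_s$ gives

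$$v_i^q\le c\,\bar v_i^s\quad\text{almost surely.}\tag{3}$$

Sorting preserves coordinatewise inequalities, so $\mathbb E\sum_kw_kv^q_{[k]}\le c\sum_iw_{k(i,s)}\bar v_i^s$. Multiply by $\pi_q(s)$, sum over $s$, and integrate over $q$. ∎

Now fix an equilibrium $b$. Give each advertiser a *test bid* $t_i^s$ on every keyword, ignoring the limit $\kappa$. Test bids may depend on her own type and on private randomness. Put

$$d_i^s=u_i^s(t_i^s,b^s_{-i}),\qquad D=\sum_{i,s}d_i^s .$$

**Lemma 4.6.** *For any test bids, $\beta\,\mathbb E[D]\le\mathbb E[U]$.*

*Proof.* Fix $i$ and $v_i$. The number $\mathbb E[d_i^s\mid v_i]$ can be positive only when $s$ is a positive keyword, so at most $\kappa/\beta$ of these numbers are positive. Take the $\kappa$ largest positive ones, or all of them if there are fewer. Their sum is at least $\beta\sum_s\mathbb E[d_i^s\mid v_i]$. Submitting just those test bids is a legal deviation, so her conditional equilibrium utility is at least this large. Average over $v_i$ and sum over $i$. ∎

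*Proof of Theorem 4.4.* By Lemma 4.5, it suffices to bound $W$.

(a) Fix $i$ and $s$, and let $k=k(i,s)$. If $k=1$, take $t_i^s=v_i^s$. When this bid exceeds $B_1^s$, it wins the top slot at a price of at most $B_1^s$. Since $d_i^s\ge0$ in any case,

$$w_1^sv_i^s\le d_i^s+w_1^sB_1^s.\tag{4}$$

If $k\ge2$, take $t_i^s=\frac{\beta}{1+\beta}v_i^s$. Either $B_k^s\ge\frac{\beta}{1+\beta}v_i^s$, or (2) gives $d_i^s\ge\frac1{1+\beta}w_k^sv_i^s$. In both cases,

$$w_k^sv_i^s\le\Big(1+\frac1\beta\Big)\big(\beta d_i^s+w_k^sB_k^s\big).\tag{5}$$

Each slot of each keyword is the target of exactly one advertiser. Sum (4) and (5), take expectations, and apply (1) and Lemma 4.6:

$$W\le\Big(1+\frac1\beta\Big)\mathbb E[\beta D+R]+\mathbb E[SW]\le\Big(1+\frac1\beta\Big)\mathbb E[U+R]+\mathbb E[SW]=\Big(2+\frac1\beta\Big)\mathbb E[SW].$$

(b) With one slot only (4) is needed. It gives $W\le\mathbb E[D]+\mathbb E[SW]\le(1+1/\beta)\,\mathbb E[SW]$.

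(c) Take $t_i^s=h_i(v_i^s)$. On each keyword the best assignment is at least as good as the target assignment, so Definition 4.3 gives $\mathbb E[D]\ge\lambda W-\mu\,\mathbb E[SW]$. Lemma 4.6 gives $\mathbb E[D]\le\mathbb E[SW]/\beta$. Hence $\lambda W\le(\mu+1/\beta)\,\mathbb E[SW]$. ∎

Part (c) is the general theorem of [2], and part (b) is its single-slot corollary. The multi-slot bound of [2] follows from (a) alone.

**Corollary 4.7.** *Under the same hypotheses, the Bayes-Nash PoA is less than $\frac{e}{e-1}c(1+1/\beta)$.*

*Proof.* Since $\beta\le1$ and $e<3$, we have $2+\frac1\beta\le\frac32\big(1+\frac1\beta\big)<\frac e{e-1}\big(1+\frac1\beta\big)$. ∎

### 4.2 Pure Price of Anarchy in the Full-Information Setting

In a pure equilibrium the bids are constants, so test bids may be chosen in terms of them.

**Theorem 4.8.** *In a $\beta$-KL-expressive, $c$-homogeneous system, the pure PoA of PBM-GSP is at most $c(1+1/\beta)$. With a single slot it is at most $c/\beta$.*

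*Proof.* Again it suffices to bound $W$. Let $\varepsilon>0$. For $k=k(i,s)$, take $t_i^s=\min\{v_i^s,\,B_k^s+\varepsilon\}$. By (2) and $d_i^s\ge0$, we have $d_i^s\ge w_k^s(v_i^s-B_k^s-\varepsilon)$. Sum over $i$ and $s$, apply (1) and Lemma 4.6, and let $\varepsilon\to0$. This gives $W\le U/\beta+SW\le(1+1/\beta)SW$.

For a single slot, let $i_s$ have the highest value on $s$, and let $\ell_s=w_1^s\big(v^s_{i_s}-v^s_{\sigma_s(1)}\big)$. Then $\sum_s\ell_s=W-SW$. Use the equilibrium bids as test bids, except that $i_s$ bids her value on $s$ whenever $\ell_s>0$. On such a keyword she earns nothing in equilibrium. Her test bid earns at least $\ell_s$, because $B_1^s\le v^s_{\sigma_s(1)}<v^s_{i_s}$. Hence $U+W-SW\le D\le U/\beta$, and so $W\le SW+(1/\beta-1)U\le SW/\beta$. ∎

Each factor in $c/\beta$ is necessary, as the following single-slot examples show.

- Take one advertiser with value $1$ on each of $M\ge\kappa$ equally likely queries, each with its own keyword. Then $c=1$ and $\beta=\kappa/M$, and the equilibrium ratio is $1/\beta$.
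- Take one keyword matched to $n$ equally likely queries. Advertiser $i$ values query $i$ at $c$ and the others at $1$. Then $\beta=1$, truthful bidding is an equilibrium, and the ratio $cn/(n+c-1)$ tends to $c$.

The first example also shows that the coefficient of $1/\beta$ in Theorem 4.4(a) is optimal.

### 4.3 Comparison with the Original Proof

The two lemmas streamline steps of [2]. The ranking by mean values appears there inside an estimate, but is then given up for the optimal assignment at the realized keyword values. Lemma 4.6 replaces their random sample of keywords by the best $\kappa$ keywords. Our proof of part (c) is their argument shortened in these two ways.

The main simplification is that the concrete bounds no longer pass through (c). Against the realized optimum, an advertiser does not know her target slot, so one bidding rule must serve for all slots. Bidding half her value then gives only $2c(1+1/\beta)$ in (c). To reach the constant $\frac e{e-1}$, the original proof imports the analysis of a random bid with density $1/(v-t)$ on $[0,(1-1/e)v]$. Keeping the ranking by means lets us treat the top slot separately, and the elementary inequalities (4) and (5) then give a better bound.

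## 5. Revenue Analysis

As in [2], assume now that types are independent and identically distributed. Let $v_i^s$ have distribution function $T_s$, density $f_s$ and mean $\bar v^s$. The virtual value is $\phi_s(x)=x-(1-T_s(x))/f_s(x)$, and the Myerson reserve $r_s$ solves $\phi_s(r_s)=0$.

Bids below $r_s$ are discarded, and the occupant of slot $k$ pays $\max\{r_s,B^s_{k+1}\}$ per click. In this section $SW$, $R$ and $U$ refer to this auction. Lemmas 4.5 and 4.6 hold with the same proofs.

**Definition 5.1 ([2]).** The distribution is *MHR with bounded derivative $\eta$* if, on each support, $\phi_s'\ge1$ everywhere and $\phi_s'\le\eta$ above $r_s$. The first condition says that the hazard rate is nondecreasing. In particular, $\eta\ge1$.

**Theorem 5.2.** *Suppose the system is $\beta$-KL-expressive and $c$-expected-homogeneous, and the distribution is MHR with bounded derivative $\eta$. Then every Bayes-Nash equilibrium of PBM-GSP with Myerson reserves satisfies*

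$$\mathbb E[R]\ge\frac{\beta}{\eta(ce)^2}\,\mathbb E[OPT].$$

The single-slot revenue statement in [2] is worded with "$c$-homogeneous". Its proof uses expected homogeneity, and we read it that way.

We need two standard facts about the monopoly revenue $\rho_s=r_s(1-T_s(r_s))$. The first appears in [4].

**Lemma 5.3.** $\bar v^s\le e\rho_s$ *and* $\rho_s\le\eta\,\mathbb E[(v_i^s-r_s)^+]$.

*Proof.* Drop the indices. The function $-\ln(1-T)$ is convex and has slope $1/r$ at $r$. Its tangent there gives $1-T(x)\le(1-T(r))\,e^{1-x/r}$. Integrating over $x\ge0$ proves the first claim. For the second, $\phi f$ is the derivative of $-x(1-T(x))$, and $\phi(x)\le\eta(x-r)$ above $r$. Thus $\rho=\int_r^\infty\phi f\le\eta\,\mathbb E[(v-r)^+]$. ∎

*Proof of Theorem 5.2.* Averaging (3) over $q$ and applying Lemma 5.3 gives $v_i^s\le c\,\bar v^s\le ce\,r_s$ almost surely. Every click on $s$ costs at least $r_s$, so $SW\le ce\,R$. Equivalently, $U\le(ce-1)R$.

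All advertisers have the same mean on $s$, so $k(i,s)=i$. Let $t_i^s=r_s$ if $v_i^s\ge r_s$, and $t_i^s=0$ otherwise. Let $A$ be the event that at least $i$ opponents of advertiser $i$ bid $r_s$ or more on $s$. This event is independent of $v_i$.

- On $A$, slot $i$ is filled in equilibrium, and its revenue $R_i^s$ is at least $w_i^sr_s\ge w_i^s\rho_s$.
- Outside $A$, a bid of $r_s$ wins slot $i$ or better at price $r_s$, so $d_i^s\ge w_i^s(v_i^s-r_s)^+$.

Both $R_i^s$ and $d_i^s$ are always nonnegative. Independence and Lemma 5.3 therefore give

$$\mathbb E[R_i^s]+\eta\,\mathbb E[d_i^s]\ \ge\ w_i^s\rho_s\Pr(A)+w_i^s\rho_s\big(1-\Pr(A)\big)\ =\ w_i^s\rho_s\ \ge\ w_i^s\bar v^s/e .$$

Sum over $i$ and $s$, and use Lemma 4.6 and $\eta/\beta\ge1$:

$$\frac We\le\mathbb E[R]+\frac\eta\beta\,\mathbb E[U]\le\Big(1+\frac\eta\beta(ce-1)\Big)\mathbb E[R]\le\frac{\eta\,ce}{\beta}\,\mathbb E[R].$$

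Lemma 4.5 completes the proof. ∎

## 6. Related Works

The earlier work falls into three groups.

The first concerns broad match. Dhangwatnotai [3] analyzed standard broad match in terms of homogeneity and expressiveness. The mechanism studied here, its hypotheses, and the theorems we reprove are due to Chen et al. [2]. We know of no later simplification of their analysis.

The second concerns the efficiency of a single GSP auction. Deviations that shade the value, including the half-value bid and its randomized refinement, were developed by Lucier and Paes Leme [6] and Caragiannis et al. [1]. Treating the highest-value bidder separately and charging the lower bids to revenue are ideas from [1]. For $\beta=1$ and fixed keyword values, our calculation is a simple version of their analysis of learning outcomes, with constant $3$ in place of their $2.310$. We claim no novelty for that case. Our additions are the fixed benchmark, which makes this device available with random and correlated types, and the shading factor $\beta/(1+\beta)$, which absorbs the limit on keywords. Adding deviations across simultaneous auctions is standard [8].

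The third concerns revenue. Lucier, Paes Leme and Tardos [7] bounded the equilibrium revenue of GSP with reserves. The alternative in Section 5, that either a slot raises revenue or an advertiser can obtain it cheaply, is in the spirit of the value and revenue covering arguments of Hartline, Hoy and Taggart [5].

## 7. Conclusion

The welfare and revenue guarantees for PBM-GSP follow from one fixed assignment, one inequality for the limit on keywords, and a suitable choice of test bids. The table lists the upper bounds on the ratio of optimal welfare to equilibrium welfare or revenue.

| Setting | Chen et al. [2] | This paper |
|---|---|---|
| Bayesian welfare, multi-slot | $\frac e{e-1}c(1+1/\beta)$ | $c(2+1/\beta)$ |
| Bayesian welfare, single-slot | $c(1+1/\beta)$ | same |
| Bayesian welfare, $(\lambda,\mu)$-semi-smooth | $c(1+\beta\mu)/(\beta\lambda)$ | same |
| Pure welfare, multi-slot | $c(1+1/\beta)$ | same |
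| Pure welfare, single-slot | $c/\beta$ | same |
| Revenue, multi-slot | $2\eta(ce)^2(1+1/\beta)$ | $\eta(ce)^2/\beta$ |
| Revenue, single-slot | $\eta(ce)^2(1+1/\beta)$ | $\eta(ce)^2/\beta$ |

We have not optimized the additive constant $2$ in Theorem 4.4(a), and we do not know whether it can be lowered to $1$.
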